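# Tight Bounds for Distribution-Free Junta Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-sided distribution-free tester for $k$-juntas that uses $O(k\log k+k/\epsilon)$ queries and samples. This improves Bshouty's two-sided bound $O((k/\epsilon)\log(k/\epsilon))$ and answers his question about one-sided error. The bound is optimal for one-sided testers unless $\epsilon$ is exponentially small in $k$. We also show that two-sided error helps, but only slightly: for $2^{-k^{1/3}}\le\epsilon\le k^{-7}$, the two-sided complexity is $\Theta\big(k/(\epsilon\log\log(1/\epsilon))\big)$.

## 1. Introduction

A function $f:\{0,1\}^n\to\{0,1\}$ is a *$k$-junta* if it depends on at most $k$ coordinates. It is *$\epsilon$-far* under a distribution $\mathcal D$ if $\Pr_{x\sim\mathcal D}[f(x)\ne h(x)]\ge\epsilon$ for every $k$-junta $h$.

A *distribution-free tester* adaptively queries $f$ and draws samples from an unknown $\mathcal D$. It must accept $k$-juntas and reject $\epsilon$-far functions, each with probability at least $2/3$. It is *one-sided* if it always accepts $k$-juntas. Its *cost* is the worst-case number of queries plus samples.

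### Previous results

| Source | Error | Bound |
|---|---|---|
| Liu, Chen, Servedio, Sheng and Xie [8] | one-sided | $\tilde O(k^2)/\epsilon$ |
| Bshouty [4] | two-sided | $O((k/\epsilon)\log(k/\epsilon))$ |
| Zhang [13] | one-sided | $O(k^2\log k+k/\epsilon)$ |
| Sağlam [10] (uniform $\mathcal D$, constant $\epsilon$, large $n$) | two-sided | $\Omega(k\log k)$ |

There is also the standard lower bound $\Omega(1/\epsilon)$. Bshouty [4] asked for a one-sided tester with $\tilde O(k/\epsilon)$ queries. An early version of [13] announced one, but for general functions the current version proves the bound in the table.

For the uniform distribution, Blais [2] obtained $O(k\log k+k/\epsilon)$. Bshouty and Haddad [5] obtained $O(k2^k+1/\epsilon)$, which is better only for $\epsilon<2^{-k}$.

### New results

**Theorem 1.** For all $n$, $k\ge2$ and $0<\epsilon\le1$, there is a one-sided distribution-free $k$-junta tester of cost $O(k\log k+k/\epsilon)$.

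**Theorem 2.** Let $\epsilon_0>0$ be a small absolute constant, let $k$ be large, and let $n$ be large in terms of $k$.

- **(a)** If $k2^{-k/2}\le\epsilon\le\epsilon_0$, every one-sided tester makes $\Omega(k\log k+k/\epsilon)$ queries, even for uniform $\mathcal D$.
- **(b)** If $2^{-k^{1/3}}\le\epsilon\le\epsilon_0$, every distribution-free tester has cost $\Omega\big(k\log k+\frac{k}{\epsilon\log\log(k/\epsilon)}\big)$.

The $k\log k$ terms in Theorem 2 are Sağlam's, and we prove the other terms. Part (b) counts samples as well as queries.

**Theorem 3.** For large $k$ and $2^{-k}\le\epsilon\le k^{-7}$, there is a two-sided distribution-free tester of cost $O\big(\frac{k}{\epsilon\log\log(1/\epsilon)}\big)$.

Theorem 3 improves on Blais's bound even for the uniform distribution. It matches Theorem 2(b) for $2^{-k^{1/3}}\le\epsilon\le k^{-7}$. For $\epsilon>k^{-7}$, our two-sided bounds differ by a factor of at most $O(\log\log k)$.

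### Notation and main idea

We identify subsets of $[n]$ with vectors in $\mathbb F_2^n$, and $\log$ has base 2. Let $U_J$ be the uniform distribution on subsets of $[n]\setminus J$. Let $h_J(x)$ be the majority value of $f(x+z)$ for $z\sim U_J$, with ties broken to 0. Then $h_J$ depends only on the coordinates in $J$, and

$$f(x)\ne h_J(x)\quad\Longrightarrow\quad \Pr_{z\sim U_J}[f(x+z)\ne f(x)]\ge\tfrac12. \tag{1}$$

Suppose $f$ is $\epsilon$-far and we have found a set $J$ of at most $k$ relevant coordinates. By (1), one *mask* $z\sim U_J$ and $\lceil1/\epsilon\rceil$ samples lead to a new relevant coordinate with constant probability.

However, a tester whose cost is independent of $n$ knows $J$ only implicitly. Earlier one-sided testers spend $\Omega(|J|)$ queries on each fresh mask, which gives $k^2$ in total.

We instead enclose each discovered coordinate, once, in an explicit random set of density $1/\mathrm{poly}(k)$. Our masks avoid these sets and are slightly denser elsewhere to compensate. Such masks cost no queries. The difficulty is that later discoveries become correlated with the random sets. Lemma 6 controls this correlation.

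## 2. Pointers

This section adapts the splitting and literal-testing tools of [8, 4] and the self-correction of [3].

A *witness* is a pair $(x,B)$ with $f(x)\ne f(x+B)$, and $B$ is its *block*. A $k$-junta cannot have $k+1$ witnesses with disjoint blocks.

Given a witness, put $g(u)=f(x+(u\cap B))$. The witness is a *pointer to $i$* if $g$ is within uniform distance $1/20$ of $u_i$ or of $1-u_i$. In that case $i$ is unique, $i\in B$, and $f$ depends on $i$.

**Lemma 4.** There is an $O(1)$-query procedure that, given a witness $(x,B)$, returns either nothing or two witnesses with disjoint blocks inside $B$. If $(x,B)$ is not a pointer, it returns two witnesses with probability at least $1/100$.

*Proof.* Choose independent uniform $S,u,v,u',v'\subseteq[n]$ and check two events:

1. $g(S)=g(\bar S)$;
2. $g(u)\ne g(u+(v\cap S))$ and $g(u')\ne g(u'+(v'\setminus S))$.

Event 2 gives two witnesses directly. In event 1, the common value differs from $g(\emptyset)$ or from $g([n])$, which gives witnesses with blocks $B\cap S$ and $B\setminus S$.

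Let $G=(-1)^g$. Since $\hat G(\emptyset)=\mathbb E[G(S)+G(\bar S)]/2$, event 1 has probability at least $|\hat G(\emptyset)|$. So assume $|\hat G(\emptyset)|<0.1$.

Draw $T,T'$ independently with probabilities $\hat G(T)^2$. Event 2 has probability $\frac14\Pr[T\cap S\ne\emptyset,\ T'\setminus S\ne\emptyset]$. If $T,T'$ are nonempty and are not the same singleton, there are distinct $i\in T$ and $j\in T'$. A non-pointer has $|\hat G(\{i\})|<0.9$ for all $i$. So event 2 has probability at least

$$\tfrac1{16}\Big((1-\hat G(\emptyset)^2)^2-\sum_i\hat G(\{i\})^4\Big)\ge\tfrac1{16}(0.98-0.81)>\tfrac1{100}.\qquad\square$$

**The procedure Extract$(x,B)$, with error parameter $\beta$.** Keep a list of witnesses, initially just $(x,B)$. Apply Lemma 4 up to $O(\log(k/\beta))$ times to each new member, and replace that member if it splits. If the list reaches length $k+1$, halt the tester and reject. Otherwise return the list.

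If the final length is $m$, at most $2m$ witnesses were tested, so the cost is $O(m\log(k/\beta))$. Except with probability $\beta$, Extract either rejects or returns pointers to distinct coordinates of $B$. It never rejects a $k$-junta.

**Lemma 5.** Given a pointer to $i$, each of the following can be done with error probability $\beta$.

- **(a)** For any map $\pi:[n]\to[r]$, *read* $\pi(i)$ with $O(\log(r/\beta))$ queries.
- **(b)** For any set $S\ni i$, find a witness with block inside $S$ with $O(\log(1/\beta))$ queries.

*Proof.* For every $w$, a uniform $u$ satisfies $g(u)+g(u+w)=w_i$ in $\mathbb F_2$ with probability at least $0.9$. Taking $w=S$ and repeating proves (b).

For (a), take a binary code with $r$ words, relative distance above $0.3$, and length a large constant times $\log(r/\beta)$. It exists by the Gilbert–Varshamov bound. For each position $j$, let $w_t$ be the $j$th bit of codeword $\pi(t)$ for $t\in[n]$, and estimate $w_i$ with a fresh $u$. By Hoeffding's inequality, at most a $0.15$ fraction of the estimates are wrong, except with probability $\beta$. Decode to the nearest codeword. $\square$

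## 3. A lemma on short messages

For $\xi\in[-1,1]^n$, let $\xi^T$ be $\xi$ with the coordinates in $T$ replaced by 1. Let $P_{\xi,T}$ be the product distribution on $\{0,1\}^n$ with $\mathbb E(-1)^{z_i}=\xi^T_i$. Thus $P_{0,T}=U_T$. For a randomized map $\mathsf M$, write $\mathsf M(P)$ for the law of its output on input $z\sim P$.

**Lemma 6.** Let $K\ge k\ge2$, and let $\mathsf M$ be a randomized map on $\{0,1\}^n$ with at most $2^K$ possible outputs. There is a set $H(\mathsf M)\subseteq[n]$ of size at most $(18K)^{5k}$ with the following property.

Let $H\supseteq H(\mathsf M)$ and $C\subseteq H$ with $|C|\le k$. Let $\xi\in[-1,1]^n$ have independent mean-zero coordinates of variance at most $v=1/(16K^2)$. Then

$$\mathbb E_\xi\ \max_{|T|\le k,\ T\cap H=C}\ d_{\rm TV}\big(\mathsf M(P_{\xi,T}),\mathsf M(U_C)\big)\le K^{-1/2}.$$

The maximum is inside the expectation, so $T\setminus H$ may depend arbitrarily on $\xi$.

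*Proof.* **Step 1: a Fourier bound.** For each possible output $e$, let $\mu_e>0$ be its probability on a uniform input, and let $g_e(z)=\Pr[\mathsf M(z)=e]/\mu_e$. View $g_e$ as a multilinear polynomial in the variables $(-1)^{z_i}$. Then $e$ has probability $\mu_eg_e(\xi^T)$ under $\mathsf M(P_{\xi,T})$.

The hypercontractive inequality [9, Chapter 9] states that $\sum_R\rho^{|R|}\hat g(R)^2\le\|g\|_{1+\rho}^2$ for $0\le\rho\le1$. Since $0\le g_e\le1/\mu_e$ and $g_e$ has mean 1, we have $\|g_e\|^2_{1+1/K}\le\mu_e^{-2/K}$. Put $a_R=\sum_e\mu_e\hat g_e(R)^2$. By Jensen's inequality,

$$\sum_Ra_RK^{-|R|}\le\sum_e\mu_e\,\mu_e^{-2/K}\le(2^K)^{2/K}=4. \tag{2}$$

**Step 2: a fourth-moment bound.** Let $\lambda=1/(2K)$, so $v=\lambda^2/4$. Every multilinear polynomial $F$ satisfies

$$\mathbb E F(\xi)^4\le\Big(\sum_R\lambda^{|R|}\hat F(R)^2\Big)^2. \tag{3}$$

This follows by the usual induction for Bonami's lemma. Write $F=F_0+\xi_nF_1$, and let $s_0,s_1$ be the weighted sums in (3) for $F_0,F_1$. We have $|\mathbb E\xi_n^3|\le v$, $\mathbb E\xi_n^4\le v$ and $4|F_0F_1^3|\le2F_0^2F_1^2+2F_1^4$. By Cauchy–Schwarz and induction,

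$$\mathbb EF^4\le\mathbb EF_0^4+8v\,\mathbb E[F_0^2F_1^2]+3v\,\mathbb EF_1^4\le s_0^2+8vs_0s_1+3vs_1^2\le(s_0+\lambda s_1)^2.$$

**Step 3: the set $H(\mathsf M)$.** For $|S|\le k$, let $w(S)=\sum_{R\supseteq S}a_R\lambda^{|R|-|S|}$. By (2),

$$\sum_{|S|\le k}w(S)\le\lambda^{-k}\sum_Ra_R(2\lambda)^{|R|}\le W:=4(2K)^k.$$

Let $\theta=1/(81^kWK^2)$. Define $H(\mathsf M)$ as the union of all $S$ with $|S|\le k$ and $w(S)>\theta$. Its size is at most

$$kW/\theta=16kK^2(18K)^{2k}\le(18K)^{5k}.$$

**Step 4: replacing $T$ by $C$.** Let $\partial_S$ be the partial derivative in the variables of $S$, and put $D_S(\xi)=\sum_e\mu_e|\partial_Sg_e(\xi)|$. Minkowski's inequality, (3) and Jensen's inequality give

$$(\mathbb ED_S^4)^{1/4}\le\sum_e\mu_e\Big(\sum_{R\supseteq S}\lambda^{|R|-|S|}\hat g_e(R)^2\Big)^{1/2}\le w(S)^{1/2}.$$

Let $D^*(\xi)$ be the maximum of $D_S(\xi)$ over sets $S\not\subseteq H$ with $|S|\le k$, or 0 if there are none. Each such $S$ has $w(S)\le\theta$. Summing fourth moments over these sets gives

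$$\mathbb ED^*\le(\theta W)^{1/4}=3^{-k}K^{-1/2}.$$

If $T\cap H=C$, Taylor expansion at $\xi$ gives

$$g_e(\xi^T)-g_e(\xi^C)=\sum_{S\subseteq T,\ S\not\subseteq H}\partial_Sg_e(\xi)\prod_{i\in S}(1-\xi_i).$$

Since $\sum_{S\subseteq T}2^{|S|}\le3^k$, it follows that

$$\mathbb E\max_T\|\mathsf M(P_{\xi,T})-\mathsf M(P_{\xi,C})\|_1\le3^k\,\mathbb ED^*\le K^{-1/2}. \tag{4}$$

**Step 5: removing $\xi$.** Apply Step 1 to the map $\mathsf M'(z)=\mathsf M(z\setminus C)$, and mark its quantities with primes. By Cauchy–Schwarz, orthogonality of the monomials in $\xi$, and (2),

$$\mathbb E\|\mathsf M(P_{\xi,C})-\mathsf M(U_C)\|_1=\mathbb E\sum_e\mu'_e|g'_e(\xi)-1|\le\Big(\sum_{R\ne\emptyset}a'_Rv^{|R|}\Big)^{1/2}\le(4Kv)^{1/2}\le K^{-1/2}.$$

Add this to (4) and divide by 2. $\square$

## 4. The one-sided tester: proof of Theorem 1

Let $q=40k$, $K=C_0k^3$ and $r=32kK^2$, where $C_0$ is a large integer constant. All subroutines use error parameter $\beta=1/(10^4k)$.

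The tester keeps a list of $m$ witnesses, which it treats as pointers, and an explicit set $X\subseteq[n]$. Both start empty.

> **Repeat $q$ times:**
>
> 1. Put $p_m=1-(1-1/r)^m$. Draw $z\subseteq[n]\setminus X$ by including each element independently with probability $1/(2(1-p_m))$.
> 2. Draw $\lceil1/\epsilon\rceil$ samples. If some sample $x$ has $f(x)\ne f(x+z)$, run Extract$(x,z)$ on the first such $x$, append its output to the list, and update $m$.
> 3. If $m>k$, go to the final check. Otherwise, for each new pointer, say to $i$, draw a fresh uniform map $\pi:[n]\to[r]$, read $\pi(i)$, and add $\pi^{-1}(\pi(i))$ to $X$.
>
> **If the loop ends, accept.**
>
> **Final check.** Take $k+1$ pointers and one fresh uniform map $\pi:[n]\to[r]$. For each pointer, say to $i$, read $\pi(i)$ and use Lemma 5(b) to seek a witness with block inside $\pi^{-1}(\pi(i))$. Reject if this produces $k+1$ witnesses with disjoint blocks. Otherwise accept.

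Every rejection comes with $k+1$ witnesses with disjoint blocks, so the tester is one-sided.

The samples and comparisons in step 2 cost $O(k/\epsilon)$ in total. The final lists of all calls to Extract have total length at most $2k+1$. So everything else costs $O(k\log k)$.

It remains to prove soundness. Assume that $f$ is $\epsilon$-far.

### The idealized run

In the idealized run, Lemma 5 never errs, and the run stops if Extract returns a non-pointer. The actual run has no subroutine error, and so agrees with the idealized run, except with probability $0.01$.

The outcome of step 2 is a randomized function $\mathsf N(z)$ of the mask alone. It equals STOP if Extract rejects or errs. Otherwise it is the set of newly found coordinates, which is a possibly empty subset of $z$ of size at most $k$.

If $|C|\le k$, some sample has $f(x)\ne h_C(x)$ with probability at least $1-1/e$. The mask is independent of the samples, so (1) gives

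$$\Pr_{z\sim U_C}[\mathsf N(z)\ne\emptyset]\ge(1-1/e)/2>1/4. \tag{5}$$

Say that the run *finishes* if it reaches STOP or $m>k$. The final check has a collision under $\pi$ with probability at most $\binom{k+1}2/r<0.01$. So it suffices to show that the idealized run finishes with probability at least $0.85$.

### Drawing the random sets in advance

For fixed $i$, the set $\pi^{-1}(\pi(i))$ has the law of $\{i\}\cup A$, where $A$ contains each coordinate independently with probability $1/r$. The law of $A$ does not depend on $i$. We may therefore draw independent copies $\mathbf A=(A_1,\dots,A_k)$ in advance. When the set $J$ of discovered coordinates has size $m\le k$,

$$X=J\cup A_1\cup\dots\cup A_m.$$

Define $\xi^{(m)}_i=1$ if $i\in A_1\cup\dots\cup A_m$, and $\xi^{(m)}_i=-p_m/(1-p_m)$ otherwise. For fixed $m$, these coordinates are independent, with mean zero and variance

$$p_m/(1-p_m)\le2k/r=1/(16K^2).$$

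Conditional on $\mathbf A$ and the entire past, the next mask has law $P_{\xi^{(m)},J}$.

### Summarizing each round by a short message

Set $H_q=\emptyset$. For $t=q,q-1,\dots,1$, define

$$\mathsf M_t(z)=\big(|\mathsf N(z)|,\ \mathsf N(z)\cap H_t\big),\qquad H_{t-1}=H_t\cup H(\mathsf M_t),$$

with $\mathsf M_t(z)=\text{STOP}$ when $\mathsf N(z)=\text{STOP}$.

Inductively, $|H_t|\le(q-t)(18K)^{5k}$. So $\mathsf M_t$ has at most

$$1+(k+1)(|H_t|+1)^k=2^{O(k^2\log K)}\le2^K$$

outputs when $C_0$ is large, and Lemma 6 supplies $H(\mathsf M_t)$. The sets $H_t$ are deterministic and are used only in the analysis.

Let $Y_t$ be the message $\mathsf M_t$ computed from the outcome of round $t$, with $Y_t=\bot$ after the run finishes. The messages $Y_{<t}$ determine whether the run has finished. If it has not, they also determine two quantities:

- $m=|J|$ is the sum of their first components, because masks avoid $J$.
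- $C=J\cap H_{t-1}$ is the intersection of $H_{t-1}$ with the union of their second components, because $H_{t-1}\subseteq H_j$ for $j<t$.

Conditional on $(\mathbf A,Y_{<t})$, the law of $Y_t$ is thus a mixture of laws $\mathsf M_t(P_{\xi^{(m)},T})$ with $|T|\le k$ and $T\cap H_{t-1}=C$. Its distance from $\mathsf M_t(U_C)$ is at most

$$\Delta_t(\mathbf A,m,C):=\max_{|T|\le k,\ T\cap H_{t-1}=C}d_{\rm TV}\big(\mathsf M_t(P_{\xi^{(m)},T}),\mathsf M_t(U_C)\big).$$

### Comparison with a reference process

Define $Y'_1,\dots,Y'_q$ independently of $\mathbf A$ as follows. Compute $m'$ and $C'$ from $Y'_{<t}$ by the two rules above. If STOP has occurred or $m'>k$, the process has finished and $Y'_t=\bot$. Otherwise draw $Y'_t\sim\mathsf M_t(U_{C'})$.

Before finishing, $|C'|\le m'\le k$. By (5), each round then stops or increases $m'$ with conditional probability at least $1/4$. So the reference process fails to finish with probability at most $\Pr[\mathrm{Bin}(40k,1/4)\le k]<0.1$, by Chebyshev's inequality.

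Couple $(\mathbf A,Y)$ and $(\mathbf A,Y')$ optimally, one message at a time. They first differ at time $t$ with probability at most $\mathbb E\,\Delta_t(\mathbf A,m',C')$. This expectation is over the *reference* process, with finished histories contributing zero.

In the reference process, $(m',C')$ is independent of $\mathbf A$. Lemma 6 therefore bounds the expectation by $K^{-1/2}$. Hence

$$d_{\rm TV}(Y,Y')\le qK^{-1/2}\le0.05$$

for large $C_0$, and the idealized run finishes with probability at least $0.85$. $\blacksquare$

## 5. The one-sided lower bound: proof of Theorem 2(a)

Take $\epsilon_0\le1/16$ and $d=\lfloor\log(k/(2\epsilon))\rfloor$. Then $d\le k/2$ and $2^d>k/(4\epsilon)\ge4k$.

Choose distinct uniformly random *special* addresses $a_1,\dots,a_{2k}\in\{0,1\}^d$. Define $f(a,y)=y_j$ if $a=a_j$, and $f(a,y)=0$ at all other addresses. Every $k$-junta ignores at least $k$ of $y_1,\dots,y_{2k}$. Its uniform distance from $f$ is therefore at least $k2^{-d-1}\ge\epsilon$.

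Suppose a run queries at most $k/2$ special addresses. Setting $f$ to zero at the other addresses gives a $k$-junta consistent with that run, so a one-sided tester must accept.

If the tester makes at most $k/(100\epsilon)\le2^{d-1}$ queries, each new address is special with conditional probability at most $2k/2^{d-1}\le16\epsilon$. The expected number of special addresses queried is at most $0.16k$. By Markov's inequality, the tester rejects with probability at most $0.32$. $\blacksquare$

## 6. The two-sided tester: proof of Theorem 3

We use a special case of the *union size testing* theorem of Bao, Gao and Yao [1]. For completeness we include a short version of their Fejér-kernel argument, which builds on [12].

**Lemma 7.** Let $k$ be large, $1\le b\le(\ln k)/2000$ and $0\le k'\le k$. Let $R$ be a random set of size at most $b$, and put $p_i=\Pr[i\in R]$. Using $k/b$ independent copies of $R$ in expectation, one can distinguish the following cases with probability $1-o(1)$:

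- **(i)** at most $k'$ of the $p_i$ are positive;
- **(ii)** $\sum_{i\notin T}p_i\ge1/10$ whenever $|T|\le k'$.

*Proof.* Draw a Poisson number of copies with mean $k/b$. The number $N_i$ of copies containing $i$ is Poisson with mean $kp_i/b$. Put

$$c_j=\frac{2(-240b)^j\,j!}{(2j+2)!},\qquad Z=\sum_i(1-c_{N_i}),\qquad y_i=20kp_i.$$

Declare (ii) if more than $k'$ distinct elements appear or $Z>k'+k^{7/8}/4$. Otherwise declare (i).

Summing the power series gives $\mathbb Ec_{N_i}=e^{-kp_i/b}(\sin t/t)^2$ with $t^2=3y_i$. Since $(\sin t/t)^2\le1/(1+t^2/3)$,

$$\frac{y_i}{1+y_i}\le\mathbb E(1-c_{N_i})\le\mathbf 1[p_i>0].$$

Also $|c_j|\le(240b)^j/j!\le e^{240b}$, so adding one copy changes $Z$ by at most $2be^{240b}$. The Poisson Poincaré inequality [7, Chapter 18] bounds the variance by the mean number of copies times the square of this change. Thus $\operatorname{Var}Z\le4kbe^{480b}\le k^{3/2}$.

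In case (i), $\mathbb EZ\le k'$, and Chebyshev's inequality applies.

In case (ii), let $y$ be the $(k'+1)$st largest $y_i$. Then

$$\mathbb EZ\ge\frac{k'y+2k}{1+y}\ge k'+\frac k{1+y}.$$

If $y\le k^{1/8}$, Chebyshev's inequality applies again. Otherwise the $k'+1$ most likely elements all appear, except with probability $(k+1)e^{-k^{1/8}/(20b)}=o(1)$. $\square$

### Subroutines

Set

$$b=\lfloor10^{-4}\log\log(1/\epsilon)\rfloor,\qquad L=b2^b,\qquad\delta=\epsilon^{1/100},\qquad\beta=\epsilon^{10}.$$

For large $k$, this $b$ satisfies the hypothesis of Lemma 7. Since $L=o(\log(1/\epsilon))$, we also have $L\le k$ and $4\delta<2^{-2L}$.

Sets of coordinates are stored as pointers. We recognize equal coordinates by reading their values under one random map $[n]\to[\lceil1/\beta\rceil]$.

To draw $z\sim U_J$ for $|J|\le k$, draw $k+1$ uniform vectors and read their $J$-coordinates. Output a nontrivial linear combination that vanishes on $J$. Its coefficients depend only on the $J$-coordinates, so it is uniform elsewhere. This costs $O(k^2\log(1/\epsilon))$.

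**Saturate$(J,\nu,\alpha)$.** Start with $J^+=J$. Repeatedly draw $y\sim\nu$ and $z\sim U_{J^+}$. If $(y,z)$ is a witness, add the output of Extract to $J^+$, and reject if $|J^+|>k$. Return $J^+$ after $\lceil\alpha^{-1}\ln((k+1)/\beta)\rceil$ consecutive non-witnesses.

For the distributions $\nu$ used below, the cost is $O(k^3\alpha^{-1}\log^2(1/\epsilon))$. Apart from subroutine errors and a further probability $\beta$, Saturate meets the following specification. It rejects only if $f$ is not a $k$-junta. If it does not reject, it returns a set $J^+\supseteq J$ of at most $k$ relevant coordinates with

$$\Pr_{y\sim\nu,\ z\sim U_{J^+}}[f(y)\ne f(y+z)]\le\alpha. \tag{6}$$

**Trial$(J)$.** Draw one mask $z\sim U_J$ and $\lceil1/\epsilon\rceil$ samples. *Flag* each sample $x$ with $f(x)\ne f(x+z)$. For each flagged $x$, compute $J_x=\text{Saturate}(J,\nu_x,\delta)$, where $\nu_x$ is the equal mixture of the point mass at $x$ and $x+U_J$. Let $R=\bigcup_x(J_x\setminus J)$. Reject if $|J\cup R|>k$, and otherwise return $R$.

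We analyze an idealized run in which masks and equality tests are exact. In this run, any output of Saturate that violates the specification is replaced by a valid one: the set of all relevant coordinates if $f$ is a $k$-junta, and rejection otherwise. The tester's cost will be capped below $\epsilon^{-2}$, so the actual and idealized runs agree with probability $1-o(1)$.

In the analysis, a rejecting trial counts as returning a set $R$ of $k+1$ dummy elements.

**Lemma 8.** Let $f$ be $\epsilon$-far, $J\subseteq J'\subseteq[n]$ and $|J'|\le k$. Then $R=\text{Trial}(J)$ satisfies

$$\mathbb E|R|/b+\Pr[R\not\subseteq J']\ge0.3.$$

*Proof.* For $a\in\{0,1\}^J$, let $f_a$ be the restriction of $f$ to the subcube $x_J=a$. Let $g_a$, if it exists, be a function of at most $L$ coordinates within uniform distance $2\delta$ of $f_a$. It is unique, because two distinct functions of at most $L$ coordinates have distance at least $2^{-2L}>4\delta$.

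We first prove the following statement.

$(*)$ *If $x$ is flagged, $a=x_J$ and $|R|\le L$, then $g_a$ exists, depends only on coordinates in $R$, and satisfies $g_a(x)=f(x)$.*

Apply (6) to each half of $\nu_x$, which gives the bound $2\delta$ for each. For the point mass, (1) then gives $h_{J_x}(x)=f(x)$.

For the other half, partition the subcube by the values on $J_x$. On a part with minority fraction $\mu\le1/2$, two random values of $f$ disagree with probability $2\mu(1-\mu)\ge\mu$. So the restriction of $h_{J_x}$ is within distance $2\delta$ of $f_a$. It depends only on $J_x\setminus J\subseteq R$, which proves $(*)$.

Call $a$ *covered* if $g_a$ exists and depends on at most $b$ coordinates, all in $J'$. Let $h$ equal $g_a$ on covered subcubes and $h_J$ elsewhere. Then $h$ depends only on $J'$. With probability at least $1-1/e$, some sample $x$ has $f(x)\ne h(x)$. Condition on the samples, fix such an $x$, and put $a=x_J$.

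- If $a$ is not covered, (1) shows that $x$ is flagged with probability at least $1/2$. When it is flagged, $(*)$ forces $|R|>b$ or $R\not\subseteq J'$.
- If $a$ is covered, then $f(x+z)=g_a(x)\ne f(x)$ with probability at least $2^{-b}-2\delta\ge2^{-b-1}$. When this happens, $x$ is flagged, and $(*)$ forces $|R|>L=b2^b$.

In both cases, $|R|/b+\mathbf 1[R\not\subseteq J']$ has conditional expectation at least $1/2$. Finally, $(1-1/e)/2>0.3$. $\square$

### The tester

> 1. Start with $J=\emptyset$. For $t=1,\dots,\lceil400k/b\rceil$, compute $J_t=\text{Saturate}(J,\mathcal D,\sqrt\epsilon)$ and $R_t=\text{Trial}(J_t)$, and set $J=J_t\cup R_t$.
> 2. Choose $t$ uniformly. Apply Lemma 7 with $k'=k-|J_t|$ to fresh outputs of $\text{Trial}(J_t)$, replacing outputs of size above $b$ by $\emptyset$. Accept if it declares (i) and no subroutine has rejected.

*Completeness.* If $f$ is a $k$-junta, no subroutine rejects and all discovered coordinates are relevant. So case (i) holds.

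*Soundness.* Let $f$ be $\epsilon$-far, and call $J$ *bad* if $\mathbb E|\text{Trial}(J)|>b/10$. We always have $\sum_t|R_t|\le2k+1$. So the expected number of executed rounds with bad $J_t$ is at most $30k/b$. Step 2 is therefore reached with a bad $J_t$ with probability less than $0.1$.

If $J_t$ is not bad, Lemma 8 gives $\Pr[R\not\subseteq J_t\cup T]\ge0.2$ whenever $|T|\le k'$. Markov's inequality gives $\Pr[|R|>b]\le0.1$. Since $R$ is disjoint from $J_t$, the truncated outputs satisfy case (ii). The tester rejects with probability at least $0.9-o(1)$.

*Cost.* By (6), a trial at $J_t$ flags at most $2\epsilon^{-1/2}$ samples in expectation. So each round of step 1, and each trial of step 2, has expected cost

$$O\big(1/\epsilon+k^3\epsilon^{-0.51}\log^2(1/\epsilon)\big)=O(1/\epsilon),$$

where we used $\epsilon\le k^{-7}$. The total expected cost is $O(k/(\epsilon b))$. Aborting at 100 times this bound adds at most $0.01$ to the error. $\blacksquare$

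## 7. The two-sided lower bound: proof of Theorem 2(b)

We use the following theorem of Valiant and Valiant [11], in the form given by Wu and Yang [12, Theorem 2]. For distributions whose nonzero probabilities are at least $1/N$, estimating the support size to within $N/4$, with probability $0.9$, requires $\Omega(N/\log N)$ samples.

Call a distribution *flat* if its nonzero probabilities lie in $[1/(2N),(\log N)^4/N]$.

**Lemma 9.** For large $N$, no algorithm with $N/\log^2N$ samples distinguishes, with probability $0.6$, flat distributions of support size at most $N$ from flat distributions of support size at least $1.05N$.

*Proof.* Suppose one exists, and amplify its success probability by constant repetition. Let $p_0$ have nonzero probabilities at least $1/N$. We estimate its support size with $O(N/\log^2N)$ samples, which is a contradiction.

Draw $\lceil N/\log^2N\rceil$ samples and let $E$ be the set seen. With probability $1-o(1)$, it contains every symbol of mass at least $(\log N)^3/N$.

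With $O(1)$ more samples and small constant error, we can conclude either that the mass outside $E$ is at most $1/10$, or that it is at least $1/20$. In the first case the support size is at most $N/10+o(N)$, and we are done.

In the second case, rejection sampling gives access, with constant expected overhead, to the distribution $p_1$ obtained by conditioning $p_0$ outside $E$. Let $m=\lfloor jN/20\rfloor$ for $0\le j<20$. The equal mixture of $p_1$ and the uniform distribution on $N-m$ new symbols is flat. So we can distinguish $|\operatorname{supp}p_1|\le m$ from $|\operatorname{supp}p_1|\ge m+N/20$. These twenty tests determine $|\operatorname{supp}p_0|$ to within $N/10+o(N)$. $\square$

### The construction

Fix a constant $0<\alpha<0.1$ whose binary entropy is at most $1/200$, and then a large constant $C_1$. Put

$$d=\lfloor k/200\rfloor,\quad N=k-2d,\quad\eta=8\epsilon\le\tfrac12,\quad L=100\lceil C_1\log(k/\epsilon)\rceil,\quad b=\lceil56\alpha^{-1}\ln L\rceil.$$

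Then $L=O(k^{1/3})$, $b=O(\log\log(k/\epsilon))$ and $(1-\alpha/8)^b\le L^{-7}$. Let $\mathcal B\subseteq\mathbb F_2^L$ be the Hamming ball of radius $\alpha L$ around 0, so $|\mathcal B|\le2^{L/200}$.

Inputs are pairs $(a,y)$, with an *address* $a\in\mathbb F_2^d$ and $y\in\mathbb F_2^{n'}$, where $n'=n-d\ge k^3$.

Let $p$ be flat, and let $P$ be a set of $d$ further symbols. Give each symbol of $P\cup\operatorname{supp}p$ an independent uniform *location* $\phi(\cdot)\in[n']$. For a tuple $G$ of symbols, let $w[G]$ list the bits of $w$ at their locations.

Each address $a$ independently receives the following independent data:

- a flag, which is *active* with probability $\eta$;
- a uniform tuple $R_a\in P^b$;
- a tuple $G_a$ of $L$ independent samples from $p$;
- a uniform vector $c_a\in\mathbb F_2^{n'}$;
- a uniform $(L/100)\times L$ matrix $M_a$ over $\mathbb F_2$.

Define

$$f(a,c_a+w)=1\iff a\text{ is active},\quad w[R_a]=0,\quad\text{and}\quad M_aw[G_a]\notin M_a\mathcal B.$$

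Let $V_a^1=\{w:w[R_a]=0\}$ and $V_a^2=\{w\in V_a^1:M_aw[G_a]=0\}$. A sample from $\mathcal D$ is $(a,c_a+w)$, where $a$ is uniform, the *type* $\tau\in\{1,2\}$ is uniform, and $w$ is uniform in $V_a^\tau$.

**Small support gives a junta.** If $|\operatorname{supp}p|\le N$, then $f$ depends on at most $2d+N=k$ coordinates.

**Large support gives a far function.** Suppose $|\operatorname{supp}p|\ge1.05N$. Since $N\ge0.99k$, every set $T$ of at most $k$ support symbols misses $p$-mass at least $1/60$.

Call $a$ *hard for $T$* if it is active, the entries of $G_a$ are distinct, and the columns of $M_a$ at entries outside $T$ span $\mathbb F_2^{L/100}$. With probability $1-o(1)$, the entries are distinct by flatness, at least $L/70$ of them lie outside $T$, and the corresponding columns span. So each address is hard with probability $(1-o(1))\eta$.

There are at most $2^{2N}$ sets $T$, and $\eta2^d=2^{\Omega(k)}$. By Chernoff and union bounds, with probability $1-o(1)$, every $T$ has at least an $\eta/2$ fraction of hard addresses. Also, $\phi$ is injective with probability $1-o(1)$. Assume both events.

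Given a $k$-junta $h$, let $T$ be the set of support symbols located at its relevant coordinates. At a hard address, any $w\in V_a^1$ can be moved into $V_a^2$ by changing only coordinates that $h$ ignores. The two subspaces therefore have the same projection onto the relevant coordinates of $h$, so $h$ has the same distribution under both types.

On type 2 we have $f=0$. On type 1 we have $f=1$ with probability at least $1-|\mathcal B|2^{-L/100}\ge1/2$. So $h$ errs with probability at least $1/4$ at each hard address, and with probability at least $\eta/8=\epsilon$ overall.

### Simulating a tester

Suppose a tester has cost $Q\le d/(400\eta b)$. We simulate it with few samples from $p$.

Give each address that occurs a type and a *base point* $x_a=c_a+w$. If the address first occurs in a sample, use that sample. If it first occurs in a query, use a private type-1 sample at that address. Because $c_a$ is uniform, $x_a$ is uniform and independent of $\phi$, $R_a$, $G_a$, $M_a$, $w$, the type and the flag.

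The simulator therefore answers a sample request with a uniform address and a uniform base point. It answers a query $(a,x_a+v)$ by the first applicable rule:

1. If $a$ is inactive, or is active with $v[R_a]\ne0$, answer 0.
2. If $a$ has type 1, answer 1.
3. If $a$ is not yet exposed and $|v|\le\alpha n'/4$, answer 0.
4. *Expose* $a$, if this has not been done, by inspecting $G_a$, its locations and $M_a$. Answer $\mathbf 1[M_av[G_a]\notin M_a\mathcal B]$.

The simulator aborts in three situations:

- a sample repeats an earlier address;
- more than $d/(4b)$ active addresses occur;
- an exposure would bring the number of exposures above $N/(L\log^5N)$.

Only exposures require samples from $p$, so it uses at most $N/\log^5N$ samples.

**The answers are correct with probability $1-o(1)$.** Rules 1 and 4 are always correct, since $w\in V_a^\tau$.

For a query answered by rule 2 or 3, condition on everything the simulator has inspected. Then $G_a$, $M_a$, $w$ and the locations of unseen support symbols still have their original law, given $R_a$ and its locations. By flatness, the seen symbols have $p$-mass at most $1/\log N$.

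Reveal the entries of $G_a$ one at a time. Each is a new symbol with conditional probability $1-o(1)$, and in that case its location is uniform.

- Under rule 3, each bit of $v[G_a]$ equals 1 with conditional probability at most $\alpha/2$. So $v[G_a]\in\mathcal B$, and the answer is correct, except with probability $2^{-\Omega(L)}$.
- Under rule 2, $w$ is uniform outside the locations of $R_a$. So each bit of $u=(v+w)[G_a]$ equals 1 with conditional probability at least $1/3$, and $u\notin\mathcal B$ except with probability $2^{-\Omega(L)}$. Given such a $u$, the independent matrix $M_a$ satisfies $M_au\in M_a\mathcal B$ with probability at most $|\mathcal B|2^{-L/100}\le2^{-L/200}$.

For large $C_1$, the total error is $Q2^{-\Omega(L)}=o(1)$.

**Aborts are unlikely.** A sample repeats an address with probability at most $Q^2/2^d=o(1)$. The expected number of active addresses is at most $\eta Q\le d/(400b)$, so the second abort has probability at most $0.01$.

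For the third abort, let $a$ be the address of the $j$th sample. Consider a *modified run* in which $a$ is declared inactive when it appears, with all other random choices unchanged. This run is independent of the actual flag, type and tuple $R_a$ of that sample.

Let $Q_j$ and $Q'_j$ count the queries to $a$ in the original and modified runs, and set them to zero if there is no $j$th sample. The runs coincide when $a$ is inactive, so $\mathbb EQ'_j\le2\,\mathbb EQ_j$.

Suppose the original run tries to expose $a$. Then $a$ is active and has type 2, and all earlier answers at $a$ were 0. The two runs therefore agree up to that query. So the modified run contains a query $(a,x_a+v)$ with $|v|>\alpha n'/4$ and $v[R_a]=0$.

The modified run inspects the locations of at most $d/4$ symbols of $P$. Condition on that run, fix one of its queries with $|v|>\alpha n'/4$, and reveal $R_a$ one entry at a time. Each entry is a new symbol with conditional probability at least $1/2$. So it is located in $v$ with conditional probability at least $\alpha/8$. Hence $v[R_a]=0$ with probability at most $(1-\alpha/8)^b\le L^{-7}$, and

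$$\Pr[\text{the run tries to expose }a]\le\tfrac\eta2L^{-7}\,\mathbb EQ'_j\le\eta L^{-7}\,\mathbb EQ_j.$$

Summing over $j$, the expected number of attempted exposures is at most $\eta QL^{-7}\le kL^{-7}$. This is $o(N/(L\log^5N))$, because $L\ge\log N$. So the third abort has probability $o(1)$.

The simulator thus solves the problem in Lemma 9 with probability at least $2/3-0.01-o(1)>0.6$, a contradiction. Therefore

$$Q>\frac d{400\eta b}=\Omega\Big(\frac{k}{\epsilon\log\log(k/\epsilon)}\Big).\qquad\blacksquare$$
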